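# A short proof of Tosteson's exactness theorem for FS<sup>op</sup>-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tosteson proved that iterated partition-lattice complexes of a finitely generated $\mathrm{FS}^{\mathrm{op}}$-module are eventually exact. We prove this at full strength by a maximal-counterexample argument that examines a single shift of a single module. Two supplements give a short derivation of his character theorems and a proof of his conjecture on VI-modules in arbitrary characteristic.

## 1. Introduction

Fix a field $k$. A *module* is a contravariant functor $M$ from finite sets and surjections to $k$-vector spaces. Put $M_n=M([n])$ and $\Sigma^XM=M(X\sqcup-)$, with $\Sigma^m=\Sigma^{[m]}$ and $\Sigma=\Sigma^1$. Tosteson attaches to $M$ a complex of modules

$$K_\ell(M):\quad \Sigma^\ell M\leftarrow(\Sigma^{\ell-1}M)^{\oplus\binom\ell2}\leftarrow\cdots\leftarrow(\Sigma M)^{\oplus(\ell-1)!},$$

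whose definition is recalled in §2. The functors $K_\ell$ are composed by taking total complexes. Call $K_{\ell_1}\cdots K_{\ell_r}$ an *admissible composite of length $r$* if all $\ell_t\ge d$ and $\ell_r\ge d+1$.

**Theorem 1** (Tosteson [To, Theorem 1.2]). *Let $M$ be a subquotient of a module finitely generated in degree $\le d$. There is $s\ge1$ such that $F(M)$ is exact for every admissible composite $F$ of length at least $s$.*

**Previous work.** Sam and Snowden [SS1] proved that finitely generated modules are noetherian and have rational Hilbert series. Theorem 1 categorifies the second result. The only earlier proof I know is the one in [To, §§5–7]. It has four stages:

1. Pass to the category of ordered surjections.
2. Degenerate the whole iterated complex to that of an initial module.
3. Apply the Sam–Snowden theorem that initial modules are recognized by ordered finite automata.
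4. Prove, by induction on the automaton, that certain ideals in products of partition lattices have no homology.

**What is new.** The proof below needs none of these stages. It works with submodules $J$ of the module of words in $d$ letters and rests on two observations.

- If prefixing by letters from a set $E$ preserves $J$, then for $\ell>|E|$ the complex $K_\ell(J)$ is controlled by the single module $\Sigma J/EJ$ (Lemma 1).
- For a maximal counterexample $J$ and the right $E$, that module is filtered by modules which are not counterexamples (Lemma 2 and §4).

The filtrations in these two steps need not respect any differential, and only one partition lattice is considered at a time. The only finiteness input is the ascending chain condition, which the earlier proof also relies on and which we prove from scratch. Apart from Folkman's theorem, which is needed to define $K_\ell$, we use only elementary homological algebra.

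The complete proof is in §§2–4. Sections 5 and 6 are supplements. To my knowledge, the theorem of §6 is new.

**Credits.** The pigeonhole step in Lemma 1 and the reduction to submodules follow [To]. Lemma 3 is due to Sam and Snowden [SS1], and its proof uses Nash-Williams's minimal bad sequences [NW]. The modules $\partial_aJ$ are linear analogues of Brzozowski's derivatives of a language [Br], and they take over the role of the automaton states in [To]. Compare also La Scala's use of colon ideals [LS]. Arguments with cokernels or cones of maps to a shift appear in [CEFN] and [SS2, §5].

## 2. The complexes

We recall the definition used in [To], which goes back to Baclawski [Ba]. Let $\Pi_\ell$ be the lattice of partitions of $[\ell]$, where $\pi\le\rho$ means that $\rho$ refines $\pi$. Its top element $\hat1$ is the discrete partition. We regard a partition as its set of blocks.

A functor $N$ from $\Pi_\ell$ to vector spaces, or to modules, has a bar complex

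$$B(N)_i=\bigoplus_{\hat1=\pi_0>\dots>\pi_i}N(\pi_i)$$

with differential $\sum_{j=1}^i(-1)^j\delta_j$. Here $\delta_j$ omits $\pi_j$, and $\delta_i$ also applies $N(\pi_i)\to N(\pi_{i-1})$.

Filter $B(N)$ by $\ell-|\pi_i|$. Open intervals in a geometric lattice have reduced homology only in the top dimension [Fo], so the $E^1$ page is a single row. By definition this row is $K(N)$. Thus $K(N)$ has the same homology as $B(N)$, and

$$K(N)_i=\bigoplus_{|\pi|=\ell-i}W_\pi\otimes N(\pi),$$

naturally in $N$. The spaces $W_\pi$ are finite-dimensional and independent of $N$, and $W_{\hat1}=k$. Finally,

$$K_\ell(M)=K(\pi\mapsto\Sigma^\pi M),$$

where $\pi\le\rho$ acts through the natural surjection $\rho\to\pi$.

A composite $F=K_{\ell_1}\cdots K_{\ell_r}$ sends $M$ to the total complex of a bounded multicomplex with terms

$$W_{\pi_1}\otimes\dots\otimes W_{\pi_r}\otimes\Sigma^{\pi_1\sqcup\dots\sqcup\pi_r}M.$$

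So $F$ is an exact functor, and up to isomorphism its factors commute with each other and with $\Sigma$.

Say that $F$ *kills* a module or bounded complex $C$ if $F(C)$ is exact. We use three formal rules.

- **(a)** If $F$ kills two terms of a short exact sequence, it kills the third.
- **(b)** If $F$ kills $M$, it kills $\Sigma M$.
- **(c)** $F$ kills a bounded complex $C$ if $C$ is exact, or if $F$ kills every term of $C$.

Rule (a) is the long exact homology sequence, and (b) follows from $F\Sigma\cong\Sigma F$. Rule (c) holds because a bounded double complex with exact rows or exact columns has exact total complex.

## 3. Three lemmas on words

Let $A$ be a totally ordered alphabet of $d$ letters. Define the module $T$ by $T(X)=k[A^X]$, with surjections acting by precomposition. Then $T_n$ has the words of length $n$ as a basis. Submodules of $T$ are closed under permuting positions and under duplicating a position.

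We write concatenation as a product, so that $\Sigma T=\bigoplus_{a\in A}aT$. For a submodule $J\subseteq T$ and a subset $S\subseteq A$, put $SJ=\bigoplus_{a\in S}aJ$. Call $J$ *$S$-stable* if $SJ\subseteq\Sigma J$, that is, if $av\in J$ whenever $a\in S$ and $v\in J$.

**Lemma 1.** *Let $J$ be $E$-stable and let $\ell>|E|$. If a composite $F$ kills $Q=\Sigma J/EJ$, then $F$ kills $K_\ell(J)$.*

*Proof.* Concatenation gives injections $k[E^\pi]\otimes J\to\Sigma^\pi J$, natural in $\pi\in\Pi_\ell$. Applying $K$ gives a short exact sequence

$$0\to C\otimes J\to K_\ell(J)\to D\to0,\qquad C=K(\pi\mapsto k[E^\pi]).$$

By (a) and (c), it suffices to show that $F$ kills each term of $D$ and that $C$ is exact.

Each term of $D$ is a finite direct sum of modules $\Sigma^mJ/E^mJ$. In the chain

$$\Sigma^mJ\supseteq E\,\Sigma^{m-1}J\supseteq\dots\supseteq E^mJ,$$

the successive quotients are $(\Sigma^{m-1-i}Q)^{\oplus|E|^i}$ for $0\le i<m$. So $F$ kills $\Sigma^mJ/E^mJ$ by (a) and (b).

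The space $k[E^\pi]$ has as basis the words $w\in E^\ell$ that are constant on the blocks of $\pi$. Hence the bar complex of $\pi\mapsto k[E^\pi]$ splits as a direct sum over $w\in E^\ell$. The summand for $w$ is spanned by the chains $\hat1=\pi_0>\dots>\pi_i$ with $\pi_i\ge\kappa$, where $\kappa$ is the partition into fibres of $w$. Since $\ell>|E|$, we have $\kappa\ne\hat1$. A contracting homotopy appends $\kappa$, with sign $(-1)^{i+1}$, to each chain not ending in $\kappa$, and sends the other chains to zero. So $C$ is exact. ∎

For $a\in A$, define the module of leading coefficients

$$\partial_aJ=\Big\{v\in T:\ av+\sum_{b<a}b\,v_b\in J\text{ for some }v_b\in T\Big\}.$$

It is the image of $\Sigma J\cap\bigoplus_{b\le a}bT$ under projection to $aT\cong T$. So the $\partial_aJ$ are submodules of $T$, and they are the successive quotients of a filtration of $\Sigma J$.

**Lemma 2.** *If $J$ is $S$-stable, then $\partial_aJ$ is $(S\cup\{a\})$-stable. If moreover $a\in S$, then $J\subseteq\partial_aJ$.*

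*Proof.* Let $x=av+\sum_{b<a}b\,v_b\in J$. Duplicating the first position gives

$$a(av)+\sum_{b<a}b(bv_b)\in J,$$

so $av\in\partial_aJ$. For $c\in S$, swapping the first two positions of $cx\in J$ gives

$$a(cv)+\sum_{b<a}b(cv_b)\in J,$$

so $cv\in\partial_aJ$. For the last assertion, take all $v_b=0$. ∎

**Lemma 3** (Sam–Snowden). *Submodules of $T$ satisfy the ascending chain condition.*

*Proof.* An *insertion* copies a letter of a word to a new position somewhere to its right. Write $u\preceq v$ if $v$ arises from $u$ by zero or more insertions. We claim that every infinite sequence of words has a pair $i<j$ with $w_i\preceq w_j$.

If not, choose a counterexample in which each $w_i$ is as short as possible given its predecessors. The $w_i$ are distinct, so all but finitely many have a repeated letter. Write these as $w_i=x_ia_iy_i$, where $a_i$ occupies the last position whose letter has occurred earlier. Each letter of $y_i$ occurs only once in $w_i$. Hence $(a_i,y_i)$ takes one value $(a,y)$ for infinitely many indices $i_1<i_2<\cdots$. Consider

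$$w_1,\dots,w_{i_1-1},\ x_{i_1}y,\ x_{i_2}y,\ \dots.$$

A relation $w_i\preceq x_jy$ would give $w_i\preceq w_j$. In a relation $x_iy\preceq x_jy$, no letter of the suffix $y$ can have been inserted, so $x_i\preceq x_j$ and again $w_i\preceq w_j$. The displayed sequence is therefore a counterexample, contrary to minimality. This proves the claim.

Order the words of each length lexicographically. Let $L(J)$ be the set of leading words of nonzero elements of the spaces $J_n$. It has exactly $\dim J_n$ words of length $n$. An insertion at fixed positions is induced by a surjection $[n+1]\to[n]$. It strictly preserves the order, because two words never first differ at the new position. So $L(J)$ is closed under insertions.

Given a chain $J^0\subsetneq J^1\subsetneq\cdots$, we could pick $w_i\in L(J^i)\setminus L(J^{i-1})$. This sequence would violate the claim. ∎

## 4. Proof of Theorem 1

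Call a module *good* if it satisfies the conclusion of the theorem, and *bad* otherwise. By (a), if two terms of a short exact sequence are good, so is the third.

**It suffices to treat submodules of $T$.** The free module $X\mapsto k[\mathrm{Surj}(X,[m])]$ with $m\le d$ is a direct summand of $T$, spanned by the words that use exactly the first $m$ letters. So $M\cong U/U'$ with $U'\subseteq U\subseteq T^{\oplus n}$ for some $n$. Intersecting with the submodules $T^{\oplus i}$ gives finite filtrations of $U$ and $U'$ whose quotients are submodules of $T$.

**A maximal counterexample.** Suppose that $T$ has a bad submodule. Every submodule is $\emptyset$-stable, so we can choose a maximal $S\subseteq A$ for which a bad $S$-stable submodule exists. By Lemma 3, choose a maximal bad $S$-stable submodule $J$. Put

$$E=\{a\in S:\partial_aJ=J\}.$$

By Lemma 2, $\partial_aJ$ is good for every $a\notin E$. Indeed, if $a\notin S$, it is stable under a set larger than $S$. If $a\in S\setminus E$, it is $S$-stable and strictly contains $J$.

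In the filtration of $\Sigma J$ with quotients $\partial_aJ$, the submodule $EJ$ fills the quotients with $a\in E$ and contributes zero to the others. So $Q=\Sigma J/EJ$ has a filtration with quotients $\partial_aJ$ for $a\notin E$. Hence $Q$ is good, say with constant $s$.

Let $K_{\ell_1}\cdots K_{\ell_r}$ be admissible, with $r\ge s+1$.

- If $E\ne A$, then $\ell_1\ge d>|E|$, and $K_{\ell_2}\cdots K_{\ell_r}$ kills $Q$.
- If $E=A$, then $\ell_r>|E|$, and $K_{\ell_1}\cdots K_{\ell_{r-1}}$ kills $Q$ because $Q=0$.

Since the factors commute, Lemma 1 shows in either case that $K_{\ell_1}\cdots K_{\ell_r}$ kills $J$. So $J$ is good, a contradiction. ∎

## 5. Supplement: the character theorems

The other three theorems in the introduction of [To] follow quickly. Neither plethysm nor differential equations are needed.

Assume $\operatorname{char}k=0$. Let $X_n(\sigma)$ be the number of $n$-cycles of a permutation $\sigma$. For an integer partition $\alpha=1^{a_1}2^{a_2}\cdots$, put $x_n(\alpha)=\sum_{i\mid n}ia_i$. Let $P(i)$ be the number of partitions of $i$.

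**Theorem 2** (Tosteson). *Let $M,d,s$ be as in Theorem 1.*

1. *The character of $M$ has the form*
$$\sum_{|\alpha|\le d}\ \sum_\nu c(\nu,\alpha)\prod_n\binom{X_n}{\nu_n}x_n(\alpha)^{X_n-\nu_n},$$
*where $c(\nu,\alpha)\in\mathbb Q$, the $\nu_n$ are nonnegative integers with $\sum\nu_n<s$, and $\nu=0$ if $|\alpha|=d$.*
2. *The character lies in a space, depending only on $d$ and $s$, of dimension $P(d)+\binom{d+s-1}{d}\sum_{i<d}P(i)$.*
3. *For fixed $\lambda$, the multiplicity of the irreducible $(n,\lambda)$ in $M_{n+|\lambda|}$ has a rational generating function. Its poles are roots of unity of order at most $d$, each with multiplicity at most $ds$.*

*Proof.* Let $\Lambda=\mathbb Q[p_1,p_2,\dots]$ be the ring of symmetric functions, and put $p_\sigma=\prod p_n^{X_n(\sigma)}$. View the character as the linear form $\chi$ on $\Lambda$ with $\chi(p_\sigma)=\operatorname{tr}(\sigma\mid M)$. For $\tau\in\mathfrak S_\ell$, put

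$$f_\tau=\sum_{\tau\pi=\pi}(-1)^{\ell-|\pi|}\operatorname{tr}(\tau\mid W_\pi)\,p_{\tau|\pi},$$

where $\tau|\pi$ is the induced permutation of the blocks. This is $p_\tau$ plus terms of lower degree. So the $f_\tau$, one for each cycle type, form a basis of $\Lambda$.

Let $g$ be a permutation of a set $E$ with cycle type $\alpha$. The trace of $(\tau,g)$ on $k[E^\ell]$ is the value of $p_\tau$ at the point $x(\alpha)$ given by $p_n=x_n(\alpha)$. Hence $f_\tau(x(\alpha))$ is the alternating trace of $(\tau,g)$ on $K(\pi\mapsto k[E^\pi])$.

By the homotopy in Lemma 1, the homology of this complex is the span of the injective words, in degree zero. So $f_\tau(x(\alpha))$ counts the injections $w:[\ell]\to E$ with $gw=w\tau$. For $|\alpha|\le\ell$, this count is nonzero exactly when $\tau$ has type $\alpha$. By triangularity the points $x(\alpha)$ are distinct, and the $f_\tau$ with $\ell\ge m$ span the ideal

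$$I_m=\prod_{|\alpha|<m}\mathfrak m_\alpha,$$

where $\mathfrak m_\alpha$ is the maximal ideal of $x(\alpha)$.

The alternating trace of $(\tau_1,\dots,\tau_s,\sigma)$ on $K_{\ell_1}\cdots K_{\ell_s}(M)$ is $\chi(f_{\tau_1}\cdots f_{\tau_s}p_\sigma)$. By Theorem 1, $\chi$ therefore vanishes on

$$I_d^{s-1}I_{d+1}=\prod_{|\alpha|<d}\mathfrak m_\alpha^s\prod_{|\alpha|=d}\mathfrak m_\alpha.$$

The Chinese remainder theorem and the Taylor expansion of $\prod p_n^{X_n}$ at each $x(\alpha)$ give (1).

For $i>d$, antisymmetrizing $i$ positions annihilates $T$, and hence $M$. So $\chi$ also vanishes on the ideal generated by the elementary symmetric functions $e_i$ with $i>d$. These vanish at $x(\alpha)$ for $|\alpha|\le d$, since $e_i(x(\alpha))=\operatorname{tr}(g\mid\bigwedge^i k[E])$. Thus $\chi$ factors through $\prod_{|\alpha|\le d}R_\alpha$. Here $R_\alpha$ is $\mathbb Q[e_1,\dots,e_d]$ modulo the $s$-th power of the ideal of a rational point if $|\alpha|<d$, and is $\mathbb Q$ if $|\alpha|=d$. Counting dimensions gives (2).

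In $R_\alpha[t]$ we have $\sum(-1)^ie_it^i=\Delta-\varepsilon$, with $\Delta=\prod(1-t^i)^{a_i}$ and $\varepsilon^s=0$. Its inverse is

$$\sum_nh_nt^n=\sum_{j<s}\varepsilon^j/\Delta^{j+1}.$$

Expanding the Jacobi–Trudi determinant along its first row writes the Schur function $s_{(n,\lambda)}$ as a finite sum $\sum_jh_{n+j}u_j$, with $u_j\in\Lambda$ independent of $n$. Since $\chi(s_{(n,\lambda)})$ is the multiplicity in question, (3) follows. ∎

## 6. Supplement: VI-modules in any characteristic

Let $\mathbb F=\mathbb F_q$, and let $k$ again be any field. A *VI-module* is a functor from finite-dimensional $\mathbb F$-spaces and linear injections to $k$-spaces. Put $\Sigma^VM=M(V\oplus-)$ and $\Sigma=\Sigma^{\mathbb F}$. Define $K_\ell$ as in §2, using the lattice of subspaces of $\mathbb F^\ell$.

**Theorem 3.** *Let $M$ be a subquotient of a VI-module finitely generated in dimension $\le d$. There is $s\ge1$ such that every admissible composite of length at least $s$ kills $\Sigma^sM$.*

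Taking all $\ell_t=d+1$ proves the conjecture at the end of [To, §3], with finite generation understood. For $q$ invertible in $k$, Tosteson had obtained a vanishing theorem from Nagpal's shift theorem [Na].

*Proof.* Let *good* now refer to the conclusion of Theorem 3. Rules (a)–(c) still hold, also when $\Sigma$ is allowed as a factor of $F$.

Take $A=\mathbb F^d$ and $T(V)=k[A\otimes V]$, so that $T(\mathbb F^n)$ has basis $A^n$. The free module on $\mathbb F^m$ with $m\le d$ is a summand of $T$, spanned by the maps $A^*\to V$ with a fixed kernel of codimension $m$. So it again suffices to treat submodules of $T$.

Such submodules are closed under permutations, duplications, prefixing the letter $0$, and the action of $\mathrm{GL}_2(\mathbb F)$ on the first two positions. The lemmas carry over as follows.

- Lemma 1 holds for a subspace $E$ and $\ell>\dim E$. Use $k[E\otimes V]$ in place of $k[E^\pi]$. Take $\kappa$ to be the smallest $V$ with $w\in E\otimes V$; its dimension is at most $\dim E$.
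- In Lemma 2, if $S$ is a subspace, then $\partial_aJ$ is $(S+\mathbb Fa)$-stable. To see this, apply $(x,y)\mapsto(x,y+\lambda x)$ to the first two positions in the second display of its proof.
- Lemma 3 applies unchanged.

Suppose that $T$ has a bad submodule. Choose $S$ and $J$ as in §4, with $S$ ranging over subspaces. Neither choice involves the order on $A$. We will order $A$ so that $E=\{a\in S:\partial_aJ=J\}$ is empty or a subspace. If $E$ is empty, then $\Sigma J$ is good, so $J$ is good. If $E$ is a subspace, the argument of §4 with $\dim E$ in place of $|E|$ shows that $J$ is good. Either case is a contradiction.

For $a\in S$, let $\mu_a$ be the operator $v\mapsto av$ on $\bigoplus_n(T/J)(\mathbb F^n)$. Let $U$ be the set of $a\in S$ for which $\mu_a$ is injective. For any order, $E\subseteq U$, so we may assume that $U\ne\emptyset$.

The operators $\mu_a\mu_b$ and $\mu_a\mu_{b+\lambda a}$ differ by an element of $\mathrm{GL}_2(\mathbb F)$. Hence $U$ is a subspace. For $\lambda\ne0$, the substitution $(x,y)\mapsto(x,\lambda(y-x))$ turns $\mu_b(\mu_a-\mu_b)$ into $\mu_b(\mu_{\lambda(a-b)}-\mu_0)$. Therefore

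$$\ker(\mu_a-\mu_b)=\ker(\mu_{\lambda(a-b)}-\mu_0)\qquad(a,b\in U,\ \lambda\ne0).\tag{$*$}$$

Choose a maximal subspace $E'\subseteq U$ such that $\mu_a-\mu_b$ is injective for all distinct $a,b\in E'$. Order $A$ with $E'$ first. We show that $E=E'$.

Let $a\in U\setminus E'$. By maximality, $\mu_c-\mu_{c'}$ has a nonzero kernel for some distinct $c,c'\in E'+\mathbb Fa$. By $(*)$ we have $c-c'\notin E'$, so some nonzero multiple of $c-c'$ equals $a-e$ with $e\in E'$. By $(*)$ again, $av-ev\in J$ for some $v\notin J$. Since $e<a$, this gives $a\notin E$.

To prove $E'\subseteq E$, it suffices to exclude nontrivial relations $\sum_{b\in E'}\mu_bv_b=0$ in $T/J$. Take one with the fewest nonzero $v_b$, and suppose $v_c\ne0$. It has at least two nonzero terms, because $\mu_c$ is injective. Duplicating the first position gives $\sum\mu_b\mu_bv_b=0$. Prefixing $c$ and swapping the first two positions gives $\sum\mu_b\mu_cv_b=0$. The difference

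$$\sum_{b\ne c}\mu_b\big((\mu_b-\mu_c)v_b\big)=0$$

is a shorter relation, and it is nontrivial by the choice of $E'$. This contradiction proves $E=E'$. ∎
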